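# The slow rate in sparse linear regression holds for all convex programs of polynomial size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Wainwright and Jordan showed that least squares with a coordinate-separable regularizer cannot improve on the Lasso's slow prediction rate for every design. Their hard design becomes easy after a change of basis, and they conjectured that the Sherali–Adams and Lasserre hierarchies also miss the fast rate. For convex regularizers, we replace separability by a bound on size. We construct a design on which every regularizer described by a polynomial-size semidefinite program has the slow rate. The program may depend arbitrarily on the design and may be tuned by an oracle. When the dimension $d$ is polynomial in the sample size $n$ and the sparsity is $n^\epsilon$, the lower bound is $n^{-1/2-\epsilon}$. For larger $d$ it is the full Lasso rate $\min\{\sigma^2,\sigma R\sqrt{\log d/n}\}$, up to a power of $\log n$. No complexity assumption is used. In particular, the conjecture holds for the unrounded solution of any fixed level of either hierarchy.

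## 1 Introduction

Consider the linear model
$$y=X\theta^*+w,\qquad w\sim N(0,\sigma^2I_n),$$
with a fixed design $X\in\mathbb R^{n\times d}$. We call $X$ *column normalized* if each column has Euclidean norm at most $\sqrt n$. Let $\mathbb B_0(k)$ be the set of vectors with at most $k$ nonzero entries, and let $\mathbb B_1(R)$ be the $\ell_1$-ball of radius $R$. The prediction error of an estimate $\theta$ is $\frac1n\|X(\theta-\theta^*)\|_2^2$.

For $\theta^*\in\mathbb B_0(k)\cap\mathbb B_1(R)$, best subset selection has error of order $\sigma^2k\log d/n$ on every design [3]. This is the fast rate. Without further conditions on $X$, the Lasso guarantees only the slow rate $\sigma R\sqrt{\log d/n}$. We ask whether a better convex program, built specially for the given design, can close this gap.

### 1.1 Lower bounds for particular regularizers

The slow rate is unavoidable for the Lasso itself [4, 5]. Zhang, Wainwright and Jordan [1] extended this to symmetric, monotone, coordinate-separable regularizers. In the arXiv version, their main theorem gives a design on which some local minimum has expected error at least
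$$c\min\{\sigma^2,\ \sigma R/\sqrt n\}.\tag{1}$$
For convex separable regularizers, the bound applies to every minimizer.

Separability is essential to their example, which is repaired by a sparse change of basis. Kelner, Koehler, Meka and Rohatgi [6, 7] proved lower bounds for all penalties $\|S^\top\theta\|_1$, in noiseless recovery with a random design. They also proposed running the Lasso on an enlarged, design-dependent dictionary, and asked how large that dictionary must be [8]. Design-dependent preprocessing does succeed when the support is random [9]. Celentano and Montanari [10] treat general convex penalties, but for isotropic Gaussian designs in the proportional regime.

### 1.2 Lower bounds from complexity theory

Under a worst-case complexity assumption, no polynomial-time estimator with $k$-sparse output attains the fast rate [2]. Further conditional bounds come from sparse PCA and from lattice problems [11, 12].

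Unconditional bounds are possible if complexity is measured by the size of a convex program. Statistical trade-offs between convex relaxations were studied in [13], and Gaussian widths of small polyhedral relaxations in [14]. Lower bounds for general semidefinite programs were proved in [15] and recently strengthened in [16, 17, 18]. One step of our proof uses a principle from these recent papers: after noise, a positive semidefinite matrix function is close to a square of low degree. The paper [18] combines this principle with bounded independence, as we do. We prove the version that we need and claim no novelty for the principle.

### 1.3 Main results of this paper

We prove the slow rate for every convex regularizer of polynomial size. Theorem 1 matches the Lasso's upper bound, including the factor $\sqrt{\log d}$, up to a power of $\log n$. Theorem 2 gives the same exponent when $d$ is polynomial.

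The main new ingredient is the design. We construct a $q$-wise independent sign vector in $\mathbb R^m$ that is a sparse combination of a dictionary with only $e^{o(q)}$ elements, with coefficients of nearly the smallest possible $\ell_1$-norm. A small convex program that accommodates these sign vectors must also fit much of the noise.

Section 2 defines the estimators, and Section 3 states the results. Section 4 proves them from two lemmas, which are established in the appendices. Section 5 lists what remains open.

## 2 Background and problem set-up

### 2.1 Convex regularizers of bounded size

Let $\mathcal F(M)$ be the family of functions $\rho:\mathbb R^d\to(-\infty,+\infty]$ of the form
$$\rho(\theta)=\inf_u\Big\{\sum_{j=1}^M\rho_j\big(\ell_j(\theta,u)\big)\ :\ \mathcal A(\theta,u)\succeq0\Big\},\tag{2}$$
where:

- $u$ is an auxiliary vector of any finite dimension;
- $\mathcal A$ is an affine map into the symmetric $M\times M$ matrices;
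- each $\ell_j$ is an affine map into $\mathbb R^3$;
- each $\rho_j:\mathbb R^3\to(-\infty,+\infty]$ is an arbitrary convex function.

These objects may depend on $(X,k,R,\sigma)$ in any way, but not on $y$. Their coefficients need not be bounded or computable.

We consider the criterion
$$L(\theta;\lambda,\gamma)=\frac\gamma n\|X\theta\|_2^2-\frac2n\langle y,X\theta\rangle+\lambda\rho(\theta),\qquad\lambda\ge0,\quad\gamma\in[0,1],\tag{3}$$
minimized over $\{\rho<\infty\}$. The choice $\gamma=1$ is regularized least squares. Let $\widehat\Theta$ be the set of all minimizers for all pairs $(\lambda,\gamma)$. A lower bound over $\widehat\Theta$ therefore holds even if an oracle tunes the estimator and breaks ties.

**Separable regularizers.** Every convex coordinate-separable regularizer belongs to $\mathcal F(d)$. Symmetry and monotonicity are not required.

**Non-separable regularizers.** The family $\mathcal F(d^{O(1)})$ contains SLOPE and the trace Lasso. It contains generalized, preconditioned and overlapping group Lassos with polynomially many terms. It also contains the Lasso on any dictionary of polynomially many linear combinations of the columns.

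**Relaxation hierarchies.** The Boolean relaxation of [19] uses the penalty $\sum_j\theta_j^2/u_j$, where $u$ ranges over a relaxation of the set of $k$-sparse Boolean vectors. Level $t$ of the Sherali–Adams or Lasserre hierarchy for this set gives a regularizer in $\mathcal F(d^{O(t)})$. One can also lift the products $\theta_i\theta_j$, so that $\|X\theta\|_2^2$ is replaced by a linear function of auxiliary variables. Such relaxations have the form (3) with $\gamma=0$.

### 2.2 Upper bounds

Least squares over $\mathbb B_1(R)$ has size $O(d)$. For $\theta^*\in\mathbb B_1(R)$, its optimality condition gives
$$\|X(\widehat\theta-\theta^*)\|_2^2\le\langle w,X(\widehat\theta-\theta^*)\rangle\le\min\{\|w\|_2^2,\ 2R\|X^\top w\|_\infty\}.$$
On every column normalized design, its expected prediction error is therefore at most a constant times
$$\psi:=\min\Big\{\sigma^2,\ \sigma R\sqrt{\frac{\log d}{n}}\Big\}.\tag{4}$$

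Some restriction on size is necessary for a lower bound. Let $\rho(\theta)$ be the infimum of $\sum_{|S|=k}\|X\theta_S\|_2^2/(nu_S)$ over probability vectors $u$ and decompositions $\theta=\sum_S\theta_S$, with $\theta_S$ supported on $S$. This regularizer has size $d^{O(k)}$, and best subset selection minimizes $L(\cdot;1,0)$. In particular, a lower bound for all polynomial sizes cannot hold at a fixed sparsity.

## 3 Main results

We express the conditions in terms of
$$m:=\lfloor n\psi/\sigma^2\rfloor\le n.$$
The fast rate improves on (4) when $k\log d$ is small compared with $m$.

### 3.1 A lower bound matching the Lasso

**Theorem 1.** *Fix $\epsilon\in(0,1)$ and an integer $C\ge1$. Suppose that $m\ge m_0(\epsilon,C)$ and*
$$k\ge m^\epsilon,\qquad\exp\big((\log\log m)^3\big)\le\log d\le m^{1-\epsilon}.$$
*Then there is a column normalized $X\in\mathbb R^{n\times d}$ with the following property. For every $\rho\in\mathcal F(d^C)$ there is $\theta^*\in\mathbb B_0(k)\cap\mathbb B_1(R)$ such that, with probability at least $1-m^{-1/2}$,*
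$$\inf_{\theta\in\widehat\Theta}\frac1n\|X(\theta-\theta^*)\|_2^2\ \ge\ \frac1{(\log m)^{90/\epsilon}}\min\Big\{\sigma^2,\ \sigma R\sqrt{\frac{\log d}n}\Big\}.$$

Thus, in the worst case over designs, the Lasso is optimal among all programs of polynomial size up to a power of $\log m$. In this range $\sqrt{\log d}$ exceeds every fixed power of $\log m$. So when the second term attains the minimum, the bound is larger than (1), although the class of convex regularizers is much wider. The upper restriction on $d$ costs nothing: if it fails, then $k\log d>m$ and the fast rate gives no improvement.

### 3.2 Polynomial dimension

**Theorem 2.** *Fix $\epsilon\in(0,1)$, an integer $C\ge1$ and $a\ge a_0(\epsilon,C)$. Suppose that $m\ge m_0(\epsilon,C,a)$ and*
$$k\ge m^\epsilon,\qquad m^a\le d\le m^{2a}.$$
*Then the conclusion of Theorem 1 holds with the right-hand side replaced by $m^{-\epsilon}\psi$.*

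For example, take $R=\sigma=1$, $k=\lceil n^\epsilon\rceil$ and $d=\lceil n^{a}\rceil$. Then $m=\lfloor\sqrt{n\log d}\rfloor$, and the hypotheses hold for large $n$. Best subset selection has error $O(n^{-1+\epsilon}\log n)$, whereas every program of size $d^C$ has worst-case error at least $n^{-1/2-\epsilon}$.

For a suitable $C$, this applies to any fixed level of the hierarchies in Section 2.1. It proves the conjecture in the discussion section of [1] when the estimator is the $\theta$-component of the relaxed solution.

The theorem of [1] covers cases that ours do not: sparsity two, dimension $d=n$, and local minima of nonconvex separable penalties.

## 4 Proofs

A random vector in $\{\pm1\}^m$ is *$q$-wise independent* if every product of between one and $q$ distinct coordinates has mean zero. We identify $\mathbb R^m$ with the first $m$ coordinates of $\mathbb R^n$.

The first lemma decomposes a highly independent sign function into a few pieces, each of which has few possible values.

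**Lemma 1.** *Fix an integer $r\ge2$. Let $T\ge T_0(r)$, and let $q$ be an integer with $\exp((\log\log T)^3)\le q\le T$. There are a finite set $\mathcal U$, an index set $\Pi$ of size $P\le(\log T)^{3r}$, and jointly distributed random functions $Z:\mathcal U\to\{\pm1\}$ and $f_\pi:\mathcal U\to\mathbb Z$, $\pi\in\Pi$, with the following properties.*

*(a) If $1\le j\le q$ and $u_1,\dots,u_j$ are independent uniform points of $\mathcal U$, then the probability that $\mathbb E_Z\prod_iZ(u_i)\neq0$ is at most $(4T)^{-j}$.*

*(b) With probability at least $3/4$, we have $Z=\sum_\pi f_\pi$ on all of $\mathcal U$.*

*(c) There are constants $H_\pi$ such that $|f_\pi(u)|\in\{0,H_\pi\}$ and $\mathbb E|f_\pi(u)|=1$ for every $u$.*

*(d) Each $\pi$ has a fixed partition of $\mathcal U$ into cells. Call $f_\pi$ times the indicator of one of its cells a piece. There are at most $T^{3/r}$ pieces in total, and each piece has at most $\exp(q/\log^2T)$ possible realizations.*

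The second lemma shows that highly independent signals are hard for small programs.

**Lemma 2.** *Let $m$ exceed an absolute constant. Let $M\ge m$, $b\ge100$, $\tau>0$ and the integer $D$ satisfy*
$$\eta:=\frac1{b^3\sqrt{2\log m}}\ge m^{-1/5},\qquad(b/10)^D\ge M^{28},\qquad\tau\le\frac\eta{100}.$$
*Let $Z\in\{\pm1\}^m$ be $4D$-wise independent, and let $G\subseteq\{\pm1\}^m$ satisfy $\mathbb P(Z\in G)\ge m^{-1/2}$. Let $X$ have its columns in $\mathbb R^m$, and let $\rho\in\mathcal F(M)$. Then there is $z^*\in G$ such that, for $y=\sigma\tau z^*+w$, with probability at least $1-m^{-1/2}$,*
$$\inf_{\theta\in\widehat\Theta}\|X\theta-\sigma\tau z^*\|_2^2\ge10^{-4}\sigma^2\tau^2\eta^2m.$$

See Appendices A and B for the proofs.

For each theorem we will construct a dictionary of at most $d$ unit vectors in $\mathbb R^m$ with the following property:

$(\ast)$ *Each $z\in G$ is a combination of at most $m^\epsilon$ dictionary elements, with coefficients of $\ell_1$-norm at most $m/(\tau\sqrt{\log d})$.*

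Multiply the dictionary elements by $\sqrt n$ and add zero columns to obtain a column normalized $X\in\mathbb R^{n\times d}$. By $(\ast)$, each $\sigma\tau z$ with $z\in G$ equals $X\theta^*$ for a $k$-sparse $\theta^*$ with
$$\|\theta^*\|_1\le\frac{\sigma m}{\sqrt{n\log d}}\le R.$$
Since $\sigma^2m/n\ge\psi/2$, Lemma 2 then bounds the prediction error from below by
$$\tfrac12\,10^{-4}\tau^2\eta^2\psi.\tag{5}$$
In both proofs we take $r=\lceil6/\epsilon\rceil$ and assume that $m$ is sufficiently large.

### 4.1 Proof of Theorem 1

Apply Lemma 1 with $T=m$ and $q=\lceil\log d\,\log m\rceil$. Draw $m$ independent uniform points of $\mathcal U$. By (a), the expected number of nonempty index sets of size at most $q$ whose product has nonzero mean is at most
$$\sum_{j\ge1}\binom mj(4m)^{-j}\le e^{1/4}-1<1.\tag{6}$$
Fix points for which there is no such set. Evaluating at these points turns $Z$, the $f_\pi$ and the pieces into vectors in $\mathbb R^m$, and $Z$ is $q$-wise independent.

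By (b), (c) and Markov's inequality, with probability at least $1/2$,
$$Z=\sum_\pi f_\pi\qquad\text{and}\qquad\sum_\pi\|f_\pi\|_1\le4Pm.\tag{7}$$
Let $G$ be the set of values taken by $Z$ on this event. Put
$$k_0=m^{3/r},\qquad s=\Big\lfloor\frac{\log d}{4\log m}\Big\rfloor,\qquad H=\frac m{k_0s}\ge1.$$

The dictionary consists of the normalizations of two kinds of nonzero vectors:

- all realizations of all pieces;
- all integer vectors with at most $s$ nonzero entries, each of magnitude at most $m$.

Its size is at most $k_0\exp(q/\log^2m)+m^{3s}\le d$. On the event (7), we represent $Z$ in two parts.

**Terms with $H_\pi\le H$.** These contribute at most $k_0$ pieces, whose squared Euclidean norms sum to at most $4PmH$. By Cauchy–Schwarz, their norms sum to at most
$$\sqrt{4Pk_0mH}=2m\sqrt{P/s}.$$

**Terms with $H_\pi>H$.** Their sum $e$ is an integer vector with at most $4Pm/H=4Pk_0s$ nonzero entries. Since $e=Z-\sum_{H_\pi\le H}f_\pi$, we also have $\|e\|_\infty\le2PH\le m$. Split $e$ into at most $5Pk_0$ vectors with disjoint supports of size at most $s$. Their norms sum to at most
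$$5Pk_0\cdot2PH\sqrt s=10P^2m/\sqrt s.$$

In total we have used at most $6Pk_0\le m^\epsilon$ dictionary elements. The coefficients have $\ell_1$-norm at most
$$\frac{12P^2m}{\sqrt s}\le\frac{m(\log m)^{6r+1}}{\sqrt{\log d}}.$$
So $(\ast)$ holds with $\tau=(\log m)^{-6r-1}$.

Lemma 2 applies with $M=d^C$, $b=100$ and $D=\lfloor q/4\rfloor$. The quantity (5) is at least $(\log m)^{-12r-4}\psi$, and $12r+4\le90/\epsilon$. ∎

### 4.2 Proof of Theorem 2

Here we take a product of building blocks of constant size. Put
$$\delta=\epsilon/20,\qquad D=\lceil60aC/\delta\rceil,\qquad T=q=4D,\qquad J=\lceil\log m/\log T\rceil.$$
Choose $a_0$ so large that, for all $a\ge a_0$, Lemma 1 applies and
$$2P\le T^{\delta/2},\qquad1+2q/\log^3T\le a.$$
This is possible because $q$ is of order $a$.

Take $J$ independent copies $(Z^l,f^l_\pi)$ of the construction. On $\mathcal U^J$ define
$$Z(u^1,\dots,u^J)=\prod_lZ^l(u^l),\qquad f_{\pi^1,\dots,\pi^J}(u^1,\dots,u^J)=\prod_lf^l_{\pi^l}(u^l).$$
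A product of values of $Z$ has nonzero mean only if this is so in all $J$ factors. For $j\le q$ random points, that has probability at most $(4T)^{-jJ}\le(4m)^{-j}$. As in (6), we can fix $m$ points of $\mathcal U^J$ on which $Z$ is $q$-wise independent.

With probability at least $(3/4)^J$, property (b) holds for every copy. Then $Z$ is the sum of the vectors $f_{\pi^1,\dots,\pi^J}$. The sum of the $\ell_1$-norms of these vectors has expectation $P^Jm$. By Markov's inequality, with probability at least
$$(3/4)^J-2^{-J-1}\ge m^{-1/2},$$
the decomposition holds and the sum of the $\ell_1$-norms is at most $2(2P)^Jm\le m^{1+\delta}$. Let $G$ be the set of values of $Z$ on this event.

Split each $f_{\pi^1,\dots,\pi^J}$ into products of pieces. This gives at most $T^{3J/r}\le m^\epsilon$ terms in total. Their Euclidean norms are bounded by their $\ell_1$-norms, and so sum to at most $m^{1+\delta}$. Let the dictionary consist of the normalized nonzero realizations of these terms. Its size is at most
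$$m^\epsilon\exp(Jq/\log^2T)\le m^{1+2q/\log^3T}\le d.$$
So $(\ast)$ holds with $\tau=m^{-4\delta}$.

Lemma 2 applies with $M=d^C$ and $b=m^\delta$, since $(b/10)^D\ge m^{56aC}\ge M^{28}$. The quantity (5) is a constant multiple of $m^{-14\delta}\psi/\log m$, which is at least $m^{-\epsilon}\psi$. ∎

## 5 Discussion

In the ranges considered here, the slow rate persists when separability is dropped. Auxiliary variables, semidefinite constraints and unlimited preprocessing of the design do not remove it, as long as the program has polynomial size.

Several questions remain. We have not removed the logarithmic factor in Theorem 1, and we do not know the smallest sparsity or dimension at which the conclusions hold. The results do not cover rounding of the relaxed solution, or regularizers constructed from $y$. In particular, they are not lower bounds for all polynomial-time estimators.

## Appendix A. Proof of Lemma 1

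The construction combines the gambler's doubling strategy with two ideas from cryptography. One is the use of restrictions of a random polynomial as short keys [20]. The other is a tree of parties in which every small coalition misses some share [21].

Constants in this appendix depend only on $r$. Write $\Lambda=\log T$, and set $B=\lceil\Lambda^2\rceil$ and $\Pi=[B]^r$. Then $P\le\Lambda^{3r}$.

### A.1 A family of sets

Let $h=\lceil4r^5\log B\rceil$ and $W=[h]\times[2r^2]$. For each $\pi\in\Pi$, let $U_\pi\subset W$ be the graph of an independent uniform function $[h]\to[2r^2]$. By Hoeffding's inequality, two of these sets share more than $h/r^2$ elements with probability at most $e^{-h/(2r^4)}\le B^{-2r}$. We can therefore fix the sets so that all pairwise intersections have size at most $h/r^2$.

The union of any $r+1$ of them has size at least $(r+1)h-\binom{r+1}2h/r^2>rh$. With $t=rh$, this gives:
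$$\text{a subset of }W\text{ of size }t\text{ contains }U_\pi\text{ for at most }r\text{ indices }\pi.\tag{8}$$

Put
$$v=|W|-t\ge3t,\qquad N=\lceil q^{1/v}\rceil,\qquad Q=\lceil T^{2/t}\rceil.$$
Since $|W|=O(\log\Lambda)$ and $\log q\ge(\log\Lambda)^3$, the number $N$ exceeds every fixed power of $\Lambda$ for large $T$, and $q\le N^v\le2q$. Moreover $N\le2T^{1/(3t)}\le Q$, so
$$\beta:=2^{|W|}(N/Q)^{t+1}\le2^{|W|+t}T^{-5/3}\le\frac1{8T}.$$

### A.2 The sign function and proof of part (a)

Let $\mathbb K$ be a field of characteristic two with $T^2\le|\mathbb K|<2T^2$. Fix a nontrivial additive character $\chi:\mathbb K\to\{\pm1\}$ and a subset $\Omega\subset\mathbb K$ of size $Q$.

Consider polynomials over $\mathbb K$ with variables indexed by $W$. Let $\mathcal V$ be the span of the monomials that involve at most $v$ variables and have all exponents less than $N$. For $F$ uniform in $\mathcal V$, define
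$$\mathcal U=\Omega^W\times(\mathbb K\setminus\{0\}),\qquad Z(x,\xi)=\chi(\xi F(x)).$$

Let $e_x\in\mathcal V^*$ denote evaluation at $x$. We claim that a subspace of $\mathcal V^*$ of dimension less than $q$ contains $e_x$ for at most a fraction $\beta$ of the points $x\in\Omega^W$.

This follows from the standard footprint argument [22]. Let $A\subseteq\Omega^W$ have more than $\beta Q^{|W|}$ points, and fix a monomial order. Call a monomial *standard* if its restriction to $A$ is not a linear combination of restrictions of smaller monomials. The standard monomials form a basis of the functions on $A$. They are closed under taking divisors, and their exponents are less than $Q$.

Among monomials with exponents less than $Q$, at most $\beta Q^{|W|}$ have $t+1$ or more exponents less than $N$. Hence some standard monomial has at least $v$ exponents that are $N$ or larger. Its divisors include $N^v\ge q$ monomials of $\mathcal V$, and these are linearly independent on $A$. So the $e_x$ with $x\in A$ span a space of dimension at least $q$, which proves the claim.

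Now take independent uniform points $(x_i,\xi_i)$, $i\le j\le q$. The product of the $Z(x_i,\xi_i)$ has mean zero unless $\sum_i\xi_ie_{x_i}=0$. Given the $x_i$, this relation has probability at most $(|\mathbb K|-1)^{-\operatorname{rank}(e_{x_1},\dots,e_{x_j})}$. Reveal the $x_i$ one at a time. By the claim, each fails to increase the rank with conditional probability at most $\beta$. The relation therefore has probability at most
$$\Big(\beta+\frac1{|\mathbb K|-1}\Big)^j\le(4T)^{-j}.$$

### A.3 Splitting the polynomial into shares

A *share* is a pair $(i,g)$ with $i\in[r]$ and $g:[B]^{i-1}\to[B]$. Write $\pi_{<i}=(\pi_1,\dots,\pi_{i-1})$. We say that $\pi$ *misses* the share $(i,g)$ if $g(\pi_{<i})=\pi_i$, and that it *sees* the share otherwise.

Any nonempty set of at most $r$ indices misses a common share. To see this, let $n_i$ be the number of distinct prefixes of length $i$ in the set. Then $1=n_0\le n_1\le\dots\le n_r\le r$, so $n_i=n_{i-1}$ for some $i$. For that $i$, the coordinate $\pi_i$ is a function of $\pi_{<i}$ on the set. Extending this function arbitrarily gives $g$.

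Let $\mathcal V_{i,g}$ be the span of the following monomials of $\mathcal V$:

- those involving fewer than $v$ variables;
- those involving exactly $v$ variables, including at least one from $U_\pi$ for every $\pi$ that sees $(i,g)$.

These subspaces sum to $\mathcal V$. Indeed, a monomial in exactly $v$ variables omits $t$ variables. By (8), it avoids $U_\pi$ for at most $r$ indices $\pi$. Those indices miss a common share $(i,g)$, and the monomial belongs to $\mathcal V_{i,g}$.

We can therefore generate the uniform polynomial as
$$F=\sum_{i,g}F_{i,g},\qquad F_{i,g}\text{ independent and uniform in }\mathcal V_{i,g}.$$

### A.4 Proof of parts (b) and (c)

For $\nu\in[B]^{i-1}$ and $j\in[B]$, define
$$\Phi_{\nu,j}=\sum_{g:\,g(\nu)=j}F_{i,g},\qquad c_{\nu,j}(x,\xi)=\chi(\xi\Phi_{\nu,j}(x)).$$
The product $Z_i=\prod_jc_{\nu,j}$ depends on $i$ but not on $\nu$, and $Z=\prod_iZ_i$.

Fix $\nu$ and a point of $\mathcal U$. The signs $c_{\nu,1},\dots,c_{\nu,B}$ at this point are independent and uniform, because they use disjoint nonempty sets of shares and each $\mathcal V_{i,g}$ contains the constants. Signs at different levels $i$ are independent as well.

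Set
$$\phi_{\nu,j}=-\prod_{l<j}(1+c_{\nu,l})\prod_{l>j}c_{\nu,l},\qquad f_\pi=\prod_{i=1}^r\phi_{\pi_{<i},\pi_i}.$$
Note that $\phi_{\nu,j}$ does not involve $c_{\nu,j}$. Telescoping gives
$$\sum_{j=1}^B\phi_{\nu,j}=Z_i-\prod_{l=1}^B(1+c_{\nu,l}).$$
At each point, the last product vanishes except with probability $2^{-B}$. Since $\log|\mathcal U|=O(\Lambda)$ and $B\ge\Lambda^2$, with probability at least $3/4$ it vanishes for all $\nu$ and all points simultaneously. On that event, summing $f_\pi$ over $\pi_r$, then over $\pi_{r-1}$, and so on, gives $\prod_iZ_i=Z$. This proves (b).

At each point, $|\phi_{\nu,j}|$ equals $2^{j-1}$ with probability $2^{1-j}$ and is zero otherwise. Independence of the levels gives (c), with $H_\pi=\prod_i2^{\pi_i-1}$.

### A.5 Proof of part (d)

Define the cells of $\pi$ by fixing the coordinates of $x$ in $U_\pi$. The total number of pieces is $PQ^h\le P2^hT^{2/r}\le T^{3/r}$.

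The function $f_\pi$ is determined by the polynomials $\Phi_{\pi_{<i},l}$ with $l\ne\pi_i$. There are at most $rB$ of them, and they use only shares that $\pi$ sees. By the definition of $\mathcal V_{i,g}$, once the variables in $U_\pi$ are fixed, each of their monomials involves at most $v-1$ variables. There are at most $2^{|W|}N^{v-1}$ such monomials. The logarithm of the number of realizations of a piece is therefore at most
$$rB\,2^{|W|}N^{v-1}\log|\mathbb K|\le\Lambda^{O(1)}q/N\le q/\Lambda^2.\qquad∎$$

## Appendix B. Proof of Lemma 2

A set has a *lift of size $M$* if it equals $\{\mu(u):\mathcal A(u)\succeq0\}$, where $u$ ranges over an affine space, $\mu$ and $\mathcal A$ are affine maps, and $\mathcal A(u)$ has order at most $M$.

For a function $f(x)=\sum_S\widehat f(S)x_S$ on $\{\pm1\}^m$, where $x_S=\prod_{i\in S}x_i$, write
$$\mathcal N_\eta f(x)=\sum_S\eta^{|S|}\widehat f(S)x_S.$$
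We use the following version of the smoothing principle of [16, 18]. It is proved in Appendix C.

**Lemma 3.** *Let $0<\alpha<1$, $\kappa\ge1$ and $\eta>0$ satisfy $8\kappa^2\eta^2\le\alpha$. Let $\Psi$ map $\{\pm1\}^m$ to positive semidefinite matrices of order at most $M$. Then there is a rectangular matrix function $Y$ with $YY^\top=\mathcal N_\eta\Psi$ such that, for every $j$,*
$$\sum_{|S|=j}\|\widehat Y(S)\|_F^2\le M(m^\alpha/\kappa)^j\max_x\operatorname{tr}\Psi(x).$$

### B.1 Sets with small lifts are wide

**Lemma 4.** *Let $m,b,\eta,D,Z,G$ be as in Lemma 2, and let $M'\ge m$ satisfy $(b/10)^D\ge(M')^4$. Suppose that $K\subseteq\{\mu:\|\mu\|_2\le2\sqrt m\}$ has a lift of size $M'$. Suppose also that for each $z\in G$ there is $\mu_z\in K$ with $\langle z,\mu_z\rangle\ge m/2$. Then, for $g\sim N(0,I_m)$,*
$$\mathbb P\Big(\sup_{\mu\in K}\langle g,\mu\rangle\le\eta m/8\Big)=O(m^{-3/5}).$$

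*Proof.* We first apply the standard factorization and rescaling of a lift [23, 24]. Choose feasible points $u_z$ with $\mu(u_z)=\mu_z$. Restrict $u$ to their affine hull, which can only shrink $K$. Then restrict the matrices $\mathcal A(u)$ to the sum of the ranges of the $\mathcal A(u_z)$.

Let $\bar u$ maximize $\det\mathcal A$ on the convex hull of the $u_z$. After a congruence we may assume that $\mathcal A(\bar u)=I$. First-order optimality of $\bar u$ then gives $\operatorname{tr}\mathcal A(u_z)\le M'$ for every $z\in G$.

Let $\varphi$ be the support function of $K$. Since $\bar u$ is strictly feasible, semidefinite duality gives, for each $x\in\{\pm1\}^m$, a matrix $\Psi(x)\succeq0$ such that
$$\varphi(x)-\langle x,\mu(u)\rangle=\operatorname{tr}(\Psi(x)\mathcal A(u))\quad\text{for all }u.\tag{9}$$
Taking $u=\bar u$ shows that $\operatorname{tr}\Psi(x)\le4m$.

Apply Lemma 3 with $\alpha=\log b/\log m$ and $\kappa=b^3$. The hypotheses hold because $b<m$ and $8\kappa^2\eta^2=4/\log m\le\alpha$. Let $Y_0$ be the part of $Y$ of degree at most $D$. Under the uniform measure on the cube,
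$$\mathbb E\|Y\|_F^2\le4m,\qquad\mathbb E\|Y-Y_0\|_F^2\le4mM'b^{-2D}.$$

Write $\widetilde f$ for the part of $\mathcal N_\eta f$ of degree at most $2D$, and put $\Delta=\widetilde\Psi-Y_0Y_0^\top$. Then
$$\Delta=(YY^\top-Y_0Y_0^\top)-(\mathcal N_\eta\Psi-\widetilde\Psi).$$
Cauchy–Schwarz and Parseval's identity give
$$\mathbb E\|\Delta\|_F\le8m\sqrt{M'}\,b^{-D}+4m\eta^{2D}\le12(M')^{3/2}b^{-D}.$$
A real polynomial $f$ of degree at most $2D$ on the cube satisfies $\|f\|_{L^2}\le e^{2D}\|f\|_{L^1}$ [25, Theorem 9.22]. Applying this to each entry of $\Delta$, and then using Jensen's inequality, we obtain
$$M'\big(\mathbb E\|\Delta\|_F^2\big)^{1/2}\le12(M')^{5/2}(b/10)^{-D}\le1.\tag{10}$$

Now take $u=u_z$ in (9), apply $f\mapsto\widetilde f$ in the variable $x$, and evaluate at $x=z$. Since $Y_0Y_0^\top\succeq0$,
$$\widetilde\varphi(z)-\eta\langle z,\mu_z\rangle\ge-M'\|\Delta(z)\|_F\qquad\text{for all }z\in G.\tag{11}$$

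Changing coordinate $i$ of $x$ decreases $\varphi(x)$ by at most $2|\mu_i|$, where $\mu$ is a maximizer in the closure of $K$. The Efron–Stein inequality therefore gives
$$\mathbb E(\widetilde\varphi-\mathbb E\varphi)^2\le\operatorname{Var}\varphi\le16m.$$
The functions $(\widetilde\varphi-\mathbb E\varphi)^2$ and $\|\Delta\|_F^2$ have degree at most $4D$. They have the same expectations under the law of $Z$ as under the uniform measure. Average (11) over $Z$ conditioned on $G$, and use Cauchy–Schwarz and (10). This gives
$$\eta m/2\le\mathbb E\varphi+\mathbb P(Z\in G)^{-1/2}(4\sqrt m+1)\le\mathbb E\varphi+5m^{3/4}.$$
Hence the mean of $\varphi$ on the cube is at least $\eta m/4$.

Conditioning on the signs of $g$ and applying Jensen's inequality gives $\mathbb E\varphi(g)\ge\sqrt{2/\pi}\,\eta m/4$. The Gaussian Poincaré inequality gives $\operatorname{Var}\varphi(g)\le4m$. Since $\eta^2m\ge m^{3/5}$, Chebyshev's inequality completes the proof. ∎

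### B.2 Choice of the signal

Rescaling $X$, $y$ and $\lambda$, we may assume that $\sigma=1$. Only the first $m$ coordinates of the noise enter (3); denote them by $g$. Define
$$\omega(z)=\inf\big\{\rho(\theta):\ \|X\theta/\tau-z\|_2\le\eta\sqrt m/100\big\},$$
and let $z^*$ maximize $\omega$ over $G$. If $\omega(z^*)=+\infty$, the lemma is immediate.

Otherwise fix a real number $c>\omega(z^*)$. For each $z\in G$, choose $(\theta_z,u_z)$ feasible in (2), with objective value at most $c$ and $\|X\theta_z/\tau-z\|_2\le\eta\sqrt m/100$.

We next replace the functions $\rho_j$ by polytopes. Put
$$p_j(z)=\big(\ell_j(\theta_z,u_z),\ \rho_j(\ell_j(\theta_z,u_z))\big)\in\mathbb R^4.$$
For each $j$, choose among these points a simplex of maximal volume in their affine hull. It has at most five vertices. By maximality, every $p_j(z)$ has barycentric coordinates in $[-1,1]$.

Let $G_0\subseteq G$ index the vertices of all $M$ simplices, so that $|G_0|\le5M$. Divide the range of the barycentric coordinates into cubes of side $1/(50M)$. Let $G_j\subseteq G$ contain one representative of each occupied cube, so that $|G_j|\le(100M)^5$.

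Each $p_j(z)$ equals $p_j(z')$ for some $z'\in G_j$, plus a combination of the vertices of the simplex. The coefficients of this combination sum to zero and have magnitude at most $1/(50M)$. Since $0.1/|G_0|\ge1/(50M)$, it follows that
$$0.9\,p_j(z)+\frac{0.1}{|G_0|}\sum_{z'\in G_0}p_j(z')\ \in\ \mathcal C_j:=\operatorname{conv}p_j(G_j\cup G_0).\tag{12}$$

Let $K$ be the set of vectors $X\theta/\tau$ of norm at most $2\sqrt m$ for which there are $u$ and $t_1,\dots,t_M$ with
$$\mathcal A(\theta,u)\succeq0,\qquad(\ell_j(\theta,u),t_j)\in\mathcal C_j\ \text{ for all }j,\qquad\sum_jt_j\le c.$$
By convexity of the $\rho_j$, these constraints imply $\rho(\theta)\le c$. Describing each $\mathcal C_j$ by convex weights gives a lift of $K$ of size at most
$$M+M\big((100M)^5+5M\big)+m+2\le M^7.$$

By (12), $K$ contains
$$\mu_z=0.9\,X\theta_z/\tau+\frac{0.1}{|G_0|}\sum_{z'\in G_0}X\theta_{z'}/\tau.$$
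This vector satisfies $\langle z,\mu_z\rangle\ge(0.9\cdot0.99-0.1\cdot1.01)m\ge m/2$. So Lemma 4 applies with $M'=M^7$.

Combining it with Chebyshev's inequality, we obtain an event $\mathcal E_c$ of probability at least $1-m^{-1/2}$ on which
$$\|g\|_2\le2\sqrt m,\qquad\langle g,z^*\rangle\le\eta m/100,$$
and on which there is $\bar\theta$ such that $\bar\mu=X\bar\theta/\tau$ satisfies
$$\rho(\bar\theta)\le c,\qquad\|\bar\mu\|_2\le2\sqrt m,\qquad\langle g,\bar\mu\rangle\ge\eta m/8.$$

### B.3 No minimizer is accurate

Suppose that $\mathcal E_c$ occurs. Suppose also that $\widehat\theta$ minimizes $L(\cdot;\lambda,\gamma)$ and that $\widehat\mu=X\widehat\theta/\tau$ satisfies $\|\widehat\mu-z^*\|_2\le\eta\sqrt m/100$. Then $\rho(\widehat\theta)\ge\omega(z^*)$ and $\|z^*-\gamma\widehat\mu\|_2\le\sqrt m$. Optimality along the segment from $\widehat\theta$ to $\bar\theta$ gives
$$\begin{aligned}
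\frac{n\lambda}{2\tau}\big(c-\rho(\widehat\theta)\big)&\ge\big\langle g+\tau(z^*-\gamma\widehat\mu),\ \bar\mu-\widehat\mu\big\rangle\\
&\ge\frac{\eta m}8-\frac{3\eta m}{100}-4\tau m\ \ge\ \frac{\eta m}{20}.
\end{aligned}\tag{13}$$

Take a sequence $c_i$ decreasing strictly to $\omega(z^*)$. With probability at least $1-m^{-1/2}$, infinitely many of the events $\mathcal E_{c_i}$ occur. On that event, any such $(\widehat\theta,\lambda,\gamma)$ would satisfy (13) for infinitely many $c_i$. But the left side of (13) has a nonpositive limit, possibly $-\infty$, along this sequence.

This contradiction shows that every $\theta\in\widehat\Theta$ satisfies $\|X\theta-\tau z^*\|_2>\tau\eta\sqrt m/100$. ∎

## Appendix C. Proof of Lemma 3

We process one coordinate at a time while controlling a weighted Gram matrix. A scheme of this kind, with the Frobenius norm as potential, is used in [16]. Here the potential is the Schatten norm of order $p=1+\alpha$.

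We use three standard facts [26]. The function $A\mapsto\operatorname{tr}A^p$ is convex on positive semidefinite matrices. The map $A\mapsto A^\alpha$ preserves the semidefinite order, and $A\mapsto A^{\alpha-1}$ reverses it on positive definite matrices.

### C.1 One coordinate

Suppose that $H\pm E\succeq0$. Put
$$A_\pm=(H\pm\eta E)^{1/2},\qquad R_0=\tfrac12(A_++A_-),\qquad R_1=\tfrac12(A_+-A_-).$$
Then $R_0^2+R_1^2=H$. We claim that
$$\operatorname{tr}(R_0^2+\kappa R_1^2)^p\le\tfrac12\operatorname{tr}(H+E)^p+\tfrac12\operatorname{tr}(H-E)^p.\tag{14}$$
Restricting to the range of $H$, assume that $H\succ0$. In an eigenbasis of $H$, with eigenvalues $h_i$, set
$$I=\sum_{i,j}E_{ij}^2(h_i+h_j)^{\alpha-1}.$$
We show that $\operatorname{tr}H^p+p\alpha I/2$ lies between the two sides of (14).

**The right side.** Let $f(t)=\operatorname{tr}(H+tE)^p$. We have
$$x^p=c_\alpha\int_0^\infty\Big(x-s+\frac{s^2}{x+s}\Big)s^{\alpha-1}\,ds$$
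with $c_\alpha>0$. In the Neumann series of $\operatorname{tr}(H+s+tE)^{-1}$, the coefficients of even powers of $t$ are nonnegative. Therefore $\frac12(f(1)+f(-1))\ge f(0)+\frac12f''(0)$. Moreover,
$$f''(0)=p\sum_{i,j}E_{ij}^2\,\frac{h_i^\alpha-h_j^\alpha}{h_i-h_j}\ge p\alpha I,$$
where the quotient is read as a derivative when $h_i=h_j$.

**The left side.** Since $\eta\le1/2$, we have $A_\pm^2\succeq H/2$. The matrix $H'=H+(\kappa-1)R_1^2$ thus satisfies $H'\preceq\kappa H\preceq2\kappa A_+^2$. Convexity and monotonicity give
$$\operatorname{tr}(H')^p-\operatorname{tr}H^p\le p\kappa\operatorname{tr}\big((H')^\alpha R_1^2\big)\le2p\kappa^2\operatorname{tr}(A_+^{2\alpha}R_1^2).$$

Let $(a_i,e_i)$ and $(a'_j,e'_j)$ be orthonormal systems of eigenpairs of $A_+$ and $A_-$. From $A_+R_1+R_1A_-=\eta E$ we obtain
$$\operatorname{tr}(A_+^{2\alpha}R_1^2)=\eta^2\sum_{i,j}\frac{a_i^{2\alpha}(e_i^\top Ee'_j)^2}{(a_i+a'_j)^2}\le\eta^2\langle E,\mathcal S^{\alpha-1}E\rangle,$$
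where $\mathcal S$ is the operator $V\mapsto A_+^2V+VA_-^2$ on square matrices with the Frobenius inner product. This operator dominates one half of $V\mapsto HV+VH$, so the last expression is at most $2\eta^2I$. Hence
$$\operatorname{tr}(H')^p-\operatorname{tr}H^p\le4p\kappa^2\eta^2I\le p\alpha I/2,$$
which proves (14).

### C.2 Induction over coordinates

Let $V_i(x)$ be the block row matrix with blocks $\kappa^{-|S|/2}x_S\,\mathrm{Id}$, for $S\subseteq[i]$. We construct positive semidefinite matrices $\Gamma_i$, depending only on $x_{i+1},\dots,x_m$, with two properties:

- $V_i\Gamma_iV_i^\top$ equals $\Psi$ with noise applied in the first $i$ coordinates;
- $\mathbb E\operatorname{tr}\Gamma_i^p\le\mathbb E\operatorname{tr}\Psi^p$.

Start with $\Gamma_0=\Psi$. Given $\Gamma_i$, fix $x_{i+2},\dots,x_m$ and write $\Gamma_i=H+x_{i+1}E$. With $R_0$ and $R_1$ as above, define
$$\Gamma_{i+1}=\begin{pmatrix}R_0\\ \sqrt\kappa R_1\end{pmatrix}\begin{pmatrix}R_0&\sqrt\kappa R_1\end{pmatrix}.$$
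The first property is preserved because
$$V_{i+1}\Gamma_{i+1}V_{i+1}^\top=V_i(R_0+x_{i+1}R_1)^2V_i^\top=V_i(H+\eta x_{i+1}E)V_i^\top.$$
The second follows from (14), since $\Gamma_{i+1}$ has the same nonzero eigenvalues as $R_0^2+\kappa R_1^2$.

The final matrix $\Gamma_m$ is constant. Put $Y=V_m\Gamma_m^{1/2}$, so that $YY^\top=\mathcal N_\eta\Psi$. Let $\mathcal P_j$ be the projection onto the blocks with $|S|=j$. Its rank is at most $Mm^j$. Hölder's inequality gives
$$\sum_{|S|=j}\|\widehat Y(S)\|_F^2=\kappa^{-j}\operatorname{tr}(\mathcal P_j\Gamma_m)\le\kappa^{-j}(Mm^j)^{\alpha/p}(\operatorname{tr}\Gamma_m^p)^{1/p}\le M(m^\alpha/\kappa)^j\max_x\operatorname{tr}\Psi(x).\qquad∎$$

## References

[1] Y. Zhang, M. J. Wainwright and M. I. Jordan. Optimal prediction for sparse linear models? Lower bounds for coordinate-separable M-estimators. *Electron. J. Statist.* 11:752–799, 2017. arXiv:1503.03188.

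[2] Y. Zhang, M. J. Wainwright and M. I. Jordan. Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. arXiv:1402.1918.

[3] G. Raskutti, M. J. Wainwright and B. Yu. Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. *IEEE Trans. Inform. Theory* 57, 2011.

[4] A. Dalalyan, M. Hebiri and J. Lederer. On the prediction performance of the Lasso. arXiv:1402.1700.

[5] P. C. Bellec. The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230.

[6] J. Kelner, F. Koehler, R. Meka and D. Rohatgi. On the power of preconditioning in sparse linear regression. arXiv:2106.09207.

[7] J. Kelner, F. Koehler, R. Meka and D. Rohatgi. Distributional hardness against preconditioned Lasso via erasure-robust designs. arXiv:2203.02824.

[8] J. Kelner, F. Koehler, R. Meka and D. Rohatgi. Feature adaptation for sparse linear regression. arXiv:2305.16892.

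[9] G. Chandrasekaran, R. Meka and K. Stavropoulos. Sparse linear regression is easy on random supports. arXiv:2511.06211.

[10] M. Celentano and A. Montanari. Fundamental barriers to high-dimensional regression with convex penalties. arXiv:1903.10603.

[11] R.-D. Buhai, J. Ding and S. Tiegel. Computational-statistical gaps for improper learning in sparse linear regression. arXiv:2402.14103.

[12] A. Gupte, N. Vafa and V. Vaikuntanathan. Sparse linear regression and lattice problems. arXiv:2402.14645.

[13] V. Chandrasekaran and M. I. Jordan. Computational and statistical tradeoffs via convex relaxation. arXiv:1211.1073.

[14] H. Fawzi. On polyhedral approximations of the positive semidefinite cone. arXiv:1811.09649.

[15] J. R. Lee, P. Raghavendra and D. Steurer. Lower bounds on the size of semidefinite programming relaxations. arXiv:1411.6317.

[16] OpenAI. Exponential PSD rank of positively shifted matching matrices. Preprint, github.com/openai/math, 2026.

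[17] P. K. Kothari and A. D. Lin. Exponential lower bounds on semidefinite programming relaxations for CSPs. arXiv:2612.02300.

[18] *Exponential lower bounds for linear and semidefinite formulations and their approximations via bounded independence.* arXiv:2612.35578.

[19] M. Pilanci, M. J. Wainwright and L. El Ghaoui. Sparse learning via Boolean relaxations. *Math. Program.* 151, 2015.

[20] R. Blom. An optimal class of symmetric key generation systems. *EUROCRYPT*, 1984.

[21] M. Hirt and U. Maurer. Player simulation and general adversary structures in perfect multiparty computation. *J. Cryptology* 13, 2000.

[22] O. Geil and T. Høholdt. Footprints or generalized Bezout's theorem. *IEEE Trans. Inform. Theory* 46, 2000.

[23] J. Gouveia, P. A. Parrilo and R. R. Thomas. Lifts of convex sets and cone factorizations. *Math. Oper. Res.* 38, 2013.

[24] J. Briët, D. Dadush and S. Pokutta. On the existence of 0/1 polytopes with high semidefinite extension complexity. *Math. Program.* 153, 2015.

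[25] R. O'Donnell. *Analysis of Boolean Functions.* Cambridge University Press, 2014.

[26] R. Bhatia. *Matrix Analysis.* Springer, 1997.
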